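\documentclass[a4paper,amsfonts,amssymb,amsmath,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\begin{document}
\title{Analytic response functions of orbiting gravitational-wave detectors to ultralight scalar dark matter: a signal in the symmetric Sagnac channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultralight scalar dark matter makes the rest masses of bodies oscillate. Existing response functions of space-based gravitational-wave detectors keep only the resulting gradient force, and they predict that the symmetric Sagnac combination $\zeta$ of time-delay interferometry (TDI) is almost blind to the field. We derive the response of an arbitrary second-generation TDI combination for a constellation that orbits, rotates and flexes, with an estimate of the remainder, and average it over directions in closed form. An oscillating mass modulates the rotation rate of the triangle. The $\zeta$ combinations therefore measure the field value itself, with no suppression by the dark matter velocity, and their power response scales as $f^4$ instead of $f^8$. Arm flexing likewise replaces the lowest-frequency law of the Michelson combinations. We obtain the optimal sensitivity over all combinations. With the noise model of earlier forecasts, $\zeta$ alone improves on the previous optimal amplitude sensitivity of TianQin by factors of about 10, 70 and 650 at 3, 1 and $0.1\,$mHz. For LISA and Taiji the factors are about 3 and 5 at $0.1\,$mHz, and they grow at lower frequencies.
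\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Dark matter (DM) is known so far only through its gravity. One candidate is a scalar field so light that it behaves in the Galaxy as a classical wave~\cite{Hui}. If it couples to ordinary matter, the rest mass of a body oscillates at the Compton frequency of the field~\cite{Damour}.

LISA, Taiji and TianQin~\cite{LISA,Taiji,TianQin} will track freely falling test masses with laser links and can search for this effect~\cite{Morisaki}. Laser noise is removed from their data by time-delay interferometry (TDI)~\cite{Tinto}. Among the TDI combinations, the symmetric Sagnac combination $\zeta$ suppresses both gravitational waves and test-mass acceleration noise at low frequency, and it serves as a noise monitor~\cite{TAE,Muratore22}.

Yu \emph{et al.}~\cite{Yu} computed the scalar responses of the elementary combinations and the optimal sensitivities of the three missions. Tang \emph{et al.}~\cite{Tang} obtained the direction-averaged response of an arbitrary combination for a static detector. They sorted 45 combinations into an ordinary type and a strongly suppressed $\zeta$ type, and left orbital motion open. Other recent studies treat realistic orbits~\cite{Gue}, lasers and clocks~\cite{Jiang}, test-mass size~\cite{Hu} and quadratic couplings~\cite{Gan}. In all of them, the direct force on a test mass is the gradient force.

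An oscillating mass also feels a force proportional to its own velocity. This force is familiar from atom interferometers~\cite{Geraci} and binary pulsars~\cite{Blas}. References~\cite{Yu,Tang,Gue} note it and discard it, since the spacecraft are much slower than the DM. However, the gradient force is nearly uniform over the constellation, and TDI rejects most of it. The velocity-dependent force is different on each spacecraft.

We show that this force dominates the TDI response at low frequency. Our main results are the general response, Eqs.~\eqref{eq:main} and~\eqref{eq:R}, the $\zeta$ signal, Eq.~\eqref{eq:Z}, and the optimal sensitivity, Eq.~\eqref{eq:Sopt}. They contain the corresponding results of Refs.~\cite{Yu,Tang} as the static limit. It is known that rotation produces a Sagnac delay~\cite{Shaddock}, and that the path mismatch of 12-link combinations contains the time derivative of this delay~\cite{Muratore20}. To our knowledge, it has not been noticed that scalar DM modulates it.

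Section~\ref{sec:2} derives the test-mass motion and the single-link response. Section~\ref{sec:3} carries them through TDI and checks the result by independent calculations. Section~\ref{sec:4} treats the low-frequency classification and the sensitivities, and section~\ref{sec:5} concludes. We set $c=\hbar=1$.

\section{Principles of dark matter detection with an orbiting constellation}
\label{sec:2}

\subsection{Action of a test mass}

The action of a test mass is
\begin{equation}
S=-\int m_0\,e^{\psi}\sqrt{-g_{\mu\nu}dx^\mu dx^\nu},\qquad \psi=\alpha\kappa\phi,\qquad\kappa=\sqrt{4\pi G}.
\end{equation}
Here $\phi$ is the scalar field and $\alpha$ is the scalar charge of the test-mass material. In the parametrization of Ref.~\cite{Damour}, $\alpha\simeq d_g+0.093(d_{\hat m}-d_g)$. For slow motion in a Newtonian gravitational field $\vec g$, the Euler--Lagrange equation is
\begin{equation}
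\ddot{\vec x}=\vec g-\vec\nabla\psi-\dot{\vec x}\,\partial_t\psi .
\label{eq:eom}
\end{equation}
The last term expresses momentum conservation: a body slows down when its mass grows.

We work to first order in $\psi$ and represent each spacecraft by one test mass, all of the same material. Light follows null geodesics. The central body (the Sun or the Earth) is a Newtonian point mass with scalar charge $\chi\alpha$. Treating its field as instantaneous requires an orbital radius small compared with $1/m_\phi$. The terms containing $\chi$ matter only at frequencies where this holds.

\subsection{Motion of the test masses}

We use a nonrotating, freely falling frame centered on the constellation. Spacecraft $a=1,2,3$ has unperturbed position $\vec x_a$ and velocity $\vec w_a$. The unit vector $\hat n_{rs}$ points from receiver $r$ to sender $s$, and $L_{rs}=|\vec x_s-\vec x_r|\sim L$. One mode of the field is
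\begin{equation}
\psi(t,\vec x)=\psi\,e^{-i\vec k\cdot\vec x},\qquad \psi\propto e^{i\omega t},\qquad \vec k=\omega\vec v,\qquad\omega=2\pi f\simeq m_\phi ,
\end{equation}
where $v\sim10^{-3}$. From now on, $\psi$ without arguments is the value at the origin.

Let $\Omega$ be the orbital angular frequency. All orbital quantities, including $\vec v$ in this frame, vary at rates of at most $O(\Omega)$. The constellation is an equilateral triangle in rigid rotation, up to a fractional deformation of at most $\delta_L$. The component $\Omega_\perp$ of its angular velocity along its normal is constant. Define
\begin{equation}
u=\omega L,\qquad w=\Omega L,\qquad \eta=\Omega/\omega=w/u .
\end{equation}
Then $\vec w_a=O(w)$ and $\dot L_{rs}=O(\delta_Lw)$. The three missions have $w\sim10^{-6}$--$10^{-5}$ and $\delta_L\lesssim10^{-2}$. We assume
\begin{equation}
\eta\ll1,\qquad v\ll1,\qquad \eta v\lesssim u\lesssim1,\qquad w\lesssim\delta_L\ll1 .
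\end{equation}
In this frame the metric is flat up to $O(w^2)$. Its effect on light and the relativistic corrections to Eq.~\eqref{eq:eom} lie within the $O(w^2)$ remainder of Eq.~\eqref{eq:linkerr} below. To state the remainders we use
\begin{equation}
\Lambda=vu^2+v^2u+\delta_Lw+\eta w+\eta^2v .
\end{equation}
This is the sum of the sizes of the terms that we shall keep in the Michelson channels. The assumptions imply $\Lambda\lesssim vu+w$.

Linearizing Eq.~\eqref{eq:eom}, the displacement $\vec\xi_a$ obeys
\begin{equation}
\ddot{\vec\xi}_a=i\omega(\vec v-\vec w_a)\psi\,e^{-i\vec k\cdot\vec x_a}+\vec f_a,\qquad
\vec f_a=\chi\psi\,\vec g_c(\vec x_a)+\big[(\vec\xi_a-\vec\xi_c)\cdot\vec\nabla\big]\vec g_c(\vec x_a),
\label{eq:lin}
\end{equation}
where $\vec g_c$ and $\vec\xi_c$ are the field and the displacement of the central body. To leading order $\vec\xi_a=\vec v\psi/(i\omega)$. There are two cases.

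For a heliocentric orbit of radius $r_0$, $\vec g_c(\vec x_a)$ is a common vector plus $\dot{\vec w}_a$. The second term of $\vec f_a$ is common to the three spacecraft up to $O(\Omega^2Lv\psi/\omega r_0)$. This is $O(\omega\eta^2w\psi)$, counting $v/(\Omega r_0)\approx10$ as a constant.

For a geocentric orbit, $\vec g_c(\vec x_a)=\dot{\vec w}_a$ and $\vec\xi_a-\vec\xi_c\simeq(1-\chi)\vec v\psi/(i\omega)$. The tidal field is $(\vec\xi\cdot\vec\nabla)\vec g_c=\Omega^2[3\hat x_a(\hat x_a\cdot\vec\xi)-\vec\xi\,]$.

With $\lambda=0$ in the first case and $\lambda=1-\chi$ in the second,
\begin{equation}
\vec f_a=\vec f_0+\chi\psi\,\dot{\vec w}_a+\frac{3\lambda\Omega^2\psi}{i\omega}\,\hat x_a(\hat x_a\cdot\vec v)+O(\omega\eta\Lambda\psi),
\end{equation}
where the common part is $\vec f_0=O(\eta\omega v\psi)$.

Write $\vec\xi_a=\vec\xi_0+\vec\sigma_a$, where the common displacement solves $\ddot{\vec\xi}_0=i\omega\vec v\psi+\vec f_0$. For a slowly varying $A$, integration by parts gives the forced solution of $\ddot\sigma=Ae^{i\omega t}$ as
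\begin{equation}
\sigma=\left[\frac{A}{(i\omega)^2}-\frac{2\dot A}{(i\omega)^3}+O\!\left(\frac{\ddot A}{\omega^4}\right)\right]e^{i\omega t}.
\end{equation}
Free solutions only redefine the orbit. The $\dot A$ term is needed only for the force $-i\omega\vec w_a\psi$. The spatial phase of that force contributes $wvu=\eta vu^2$ and goes into the remainder. Hence $i\omega\vec\sigma_a=\vec V_a-\vec v\psi+O(\eta\Lambda\psi)$, with
\begin{equation}
\vec V_a=\psi\left\{\big[\vec v-3\lambda\eta^2\hat x_a(\hat x_a\cdot\vec v)\big]e^{-i\vec k\cdot\vec x_a}-\vec w_a+\frac{2+\chi}{i\omega}\,\dot{\vec w}_a\right\}.
\label{eq:V}
\end{equation}

\subsection{Form of the single-link response}

The common displacement is much larger than the signals of interest. We therefore remove its leading effect exactly, before approximating the geometry.

Let light received at $t$ be emitted at $t_s=t-T_{rs}$, and put $\hat N=[\vec x_s(t_s)-\vec x_r(t)]/T_{rs}$. On each perturbed worldline, give the label $t$ to the event at coordinate time $t+\varepsilon_a(t)$. We show in section~\ref{sec:3} that TDI is insensitive to this relabeling. Varying the null condition gives the change in the delay between labels,
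\begin{equation}
(1+\hat N\cdot\vec w_s)\,\delta T_{rs}=\Big[\varepsilon+\hat N\cdot(\vec\xi+\vec w\varepsilon)\Big]_r^s ,
\end{equation}
where the bracket is the value at emission minus the value at reception.

Choose $\varepsilon_a=\vec x_a\cdot\dot{\vec\xi}_0$. The ray $\vec x_\gamma$ has velocity $-\hat N$, so the derivative of $\vec x_\gamma\cdot\dot{\vec\xi}_0+\hat N\cdot\vec\xi_0$ along it is $\vec x_\gamma\cdot\ddot{\vec\xi}_0$. For arbitrary spacecraft motion, therefore,
\begin{equation}
(1+\hat N\cdot\vec w_s)\,\delta T_{rs}=-\int_{t_s}^{t}\vec x_\gamma\cdot\ddot{\vec\xi}_0\,dt'+\hat N\cdot\big[\vec\sigma\big]_r^s+\hat N\cdot\big[\vec w\varepsilon\big]_r^s .
\label{eq:exact}
\end{equation}

We estimate the three terms in units of $\psi/\omega$. Call a link quantity even if it is unchanged by $r\leftrightarrow s$, and let $D_{rs}=e^{-i\omega L_{rs}}$.
\begin{enumerate}
\item The integral is $O(vu^2)$ and is even up to a fraction $O(u)$. Freezing the geometry and setting $\ddot{\vec\xi}_0=i\omega\vec v\psi$ changes it by a fraction $O(\eta)$.
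\item Since $\hat N=\hat n_{rs}+O(w)$, $T_{rs}=L_{rs}+O(wL)$ and $\vec\sigma_a=O(w+\Lambda)$, the second term is
\begin{equation}
\tfrac12(1+D_{rs})\,\hat n_{rs}\cdot(\vec\sigma_s-\vec\sigma_r)-\tfrac12(1-D_{rs})\,\hat n_{rs}\cdot(\vec\sigma_s+\vec\sigma_r)+O(w^2+w\Lambda).
\end{equation}
The first piece is even. It is $O(\Lambda)$ because $\hat n_{rs}\cdot(\vec w_s-\vec w_r)=\dot L_{rs}$. The second piece carries a factor $u$, and so does any error in it.
\item The last term is $O(wvu)$.
\end{enumerate}
The size of the perturbation is thus
\begin{equation}
\omega\,\delta T_{rs}/\psi=O(\Lambda)_{\rm even}+O(uw+u\Lambda).
\label{eq:size}
\end{equation}
With frozen geometry, the first term of Eq.~\eqref{eq:exact} equals $(D_{rs}-1)\hat n_{rs}\cdot\vec\xi_0+D_{rs}\varepsilon_s-\varepsilon_r$. A time derivative multiplies each term by $i\omega[1+O(\eta)]$. Collecting the terms gives
\begin{align}
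-\frac{d\,\delta T_{rs}}{dt}&=y_{rs}-i\omega(D_{rs}\varepsilon_s-\varepsilon_r)+\psi\left[O(\eta\Lambda)_{\rm even}+O(w^2+wvu)\right],\label{eq:linkerr}\\
y_{rs}&=\hat n_{rs}\cdot\big(\vec V_r-D_{rs}\vec V_s\big).\label{eq:y}
\end{align}
For a detector at rest, Eq.~\eqref{eq:y} is the single-link response of Refs.~\cite{Yu,Tang}.

\section{Response functions of dark matter under second-generation TDI combinations}
\label{sec:3}

The new terms in Eq.~\eqref{eq:V} are proportional to the spacecraft velocities, and so are the corrections to static delay operators. We must show that the latter do not cancel the former.

\subsection{Time-delay interferometry with moving spacecraft}

The map $E_{rs}(t)=t-T_{rs}(t)$ sends a reception time to its emission time. A geometric combination~\cite{Vallisneri} consists of two virtual beams $\mathcal E_{\rm I}$ and $\mathcal E_{\rm II}$. Each is a composition of maps $E_{rs}^{\pm1}$, and the two share their initial and final spacecraft. When the beat phases are chained using the measured pseudoranges, their sum telescopes to $\Phi(\mathcal E_{\rm I}(t))-\Phi(\mathcal E_{\rm II}(t))$, where $\Phi$ is the phase of one laser~\cite{Hartwig}. This removes laser and clock noise together. The signal in fractional frequency is therefore
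\begin{equation}
\mathcal O=\frac{d\,\delta M}{dt},\qquad M=\mathcal E_{\rm I}-\mathcal E_{\rm II}.
\end{equation}

Taylor expansion of the unperturbed mismatch gives
\begin{equation}
M_0=\sum_\ell n_\ell T_\ell+\sum_{\ell,\ell'}n_{\ell\ell'}\dot T_\ell T_{\ell'}+O(T\dot T^2,\,T^2\ddot T),
\label{eq:M0}
\end{equation}
where $\ell,\ell'$ run over the six links and the coefficients are integers. We call a combination \emph{second generation} if all $n_\ell$ vanish and the bilinear term vanishes whenever $T_{rs}=T_{sr}$ and $\dot T_{rs}=\dot T_{sr}$, for any arm lengths and rates.

For example, take two loops $\mathsf a$ and $\mathsf b$ that start and end at spacecraft 1 and have equal delays whenever $T_{rs}=T_{sr}$. The beams $\mathsf b\circ\mathsf a$ and $\mathsf a\circ\mathsf b$ have
\begin{equation}
M\simeq T_{\mathsf a}\dot T_{\mathsf b}-T_{\mathsf b}\dot T_{\mathsf a},
\label{eq:comm}
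\end{equation}
so they form a second-generation combination. The standard Michelson and Sagnac combinations $X_2$ and $\alpha_2$ are of this kind. So is the 12-link symmetric Sagnac combination~\cite{TEA,Muratore22}, which we call $\zeta_2$:
\begin{equation}
\mathsf a=E_{31}\circ E_{32}^{-1}\circ E_{12},\qquad \mathsf b=E_{21}\circ E_{23}^{-1}\circ E_{13}.
\label{eq:zeta}
\end{equation}

For any combination, the chain rule gives
\begin{equation}
\delta M=-\sum_j s_j\,g_j\,\delta T_{\ell_j}(t_j).
\label{eq:dM}
\end{equation}
Here $j$ runs over the links of both beams, $s_j=\pm1$, $t_j$ is the reception time, and $g_j$ is a product of factors $(1-\dot T)^{\pm1}$. Let $t_j^0$ be the value of $t_j$ for constant delays $T_{rs}=L_{rs}$. The usual delay polynomials are
\begin{equation}
P_\ell=\sum_{j:\,\ell_j=\ell}s_j\,e^{i\omega(t_j^0-t)}=-n_\ell-i\omega\sum_{\ell'}n_{\ell\ell'}L_{\ell'}+O(u^2).
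\end{equation}
For a second-generation combination it follows that
\begin{equation}
P_{rs}=O(u),\qquad P_{rs}+P_{sr}=O(u^2),\qquad \sum_{r\ne s}P_{rs}(D_{rs}z_s-z_r)=0
\label{eq:P}
\end{equation}
for any numbers $z_a$. The last identity follows by telescoping.

\subsection{Analytic calculation of the response function}

We evaluate Eq.~\eqref{eq:dM} in three steps.

\emph{Lasers, clocks and labels.} The unperturbed delay is
\begin{equation}
T_{rs}=L_{rs}(1-\hat n_{rs}\cdot\vec w_s)+O(w^2L).
\label{eq:T}
\end{equation}
The displayed terms are constant for the rigid motion. Hence $T_{rs}-T_{sr}=O(wL)$, $\dot T_{rs}=O(\delta_Lw)$ and $\dot T_{rs}-\dot T_{sr}=O(\delta_Lw^2)$. Equation~\eqref{eq:M0} then gives $M_0=O(\delta_Lw^2L)$.

A relabeling cancels at all intermediate points of a beam. It changes $M$ only through the endpoints, by $\varepsilon\dot M_0-\dot\varepsilon M_0$. A fractional change of laser frequency likewise multiplies $M_0$. If the field changes laser and clock rates by fractions $O(\psi)$, these effects contribute $O(\omega M_0\psi)=O(\eta u^2\delta_Lw\psi)$ to $\mathcal O$. The relabeling in Eq.~\eqref{eq:exact} contributes less. This agrees with the suppression of laser and clock signals found in Ref.~\cite{Jiang}.

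\emph{Freezing the delays.} We again use units of $\psi/\omega$. Since $t_j-t_j^0=O(wL)$, replacing $t_j$ by $t_j^0$ changes each term of Eq.~\eqref{eq:dM} by a fraction $O(wu)$. By Eq.~\eqref{eq:size}, the error is $O(wu\Lambda+w^2u^2)$.

The weights satisfy $g_j-1=O(\delta_Lw)$, and they partly cancel. To see this, add the same constant to both delays of one arm. By Eq.~\eqref{eq:M0}, the derivative of $M_0$ with respect to this constant is $O(\delta_Lw^2)$. Comparison with Eq.~\eqref{eq:dM} gives
\begin{equation}
\sum_{j\in\text{arm}}s_j(g_j-1)=O(\delta_Lw^2).
\end{equation}
Setting $g_j=1$ in the even part of Eq.~\eqref{eq:size} therefore costs $O(\delta_Lw^2\Lambda+\delta_Lwu\Lambda)$, where the second term comes from the differences between the $t_j$. In the remaining part it costs $O(\delta_Lwu(w+\Lambda))$. Since $w<u$ and $\delta_Lw\le\Lambda$, both errors are $O(wu\Lambda)=O(\eta u^2\Lambda)$.

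\emph{Inserting the link response.} We now substitute Eq.~\eqref{eq:linkerr} and use Eq.~\eqref{eq:P}. The $\varepsilon$ terms cancel. The even remainder is multiplied by $O(u^2)$ and the other remainder by $O(u)$. For every second-generation combination we obtain
\begin{equation}
\boxed{\;\mathcal O=\sum_{a=1}^3\vec p_a\cdot\vec V_a+u^2\psi\,O\big(\eta\Lambda+(\eta+v)w\big),\qquad
\vec p_a=\sum_{b\ne a}(P_{ab}+D_{ab}P_{ba})\,\hat n_{ab}.\;}
\label{eq:main}
\end{equation}
The retained terms have sizes $u^2\Lambda$ and $u^2w$, and the remainders are smaller by $\eta$ and $\eta+v$ respectively. If all $P_{rs}=O(u^2)$, as for $X_2$, the same estimates give a further factor $u$ in the second remainder. The implied constants depend on the number of links. The arms need not be equal.

We normalize the power response as in Refs.~\cite{Yu,Tang}, $R=\langle|\mathcal O/(v\psi)|^2\rangle$, where the average is over $\hat k$ at a given orbital epoch. Define
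\begin{equation}
\vec p_a^{\,\prime}=\vec p_a-3\lambda\eta^2(\vec p_a\cdot\hat x_a)\hat x_a,\qquad
K=\sum_a\vec p_a\cdot\Big[-\vec w_a+\frac{2+\chi}{i\omega}\dot{\vec w}_a\Big],
\end{equation}
so that $\mathcal O/\psi=v\sum_a\vec p_a^{\,\prime}\cdot\hat k\,e^{-i\vec k\cdot\vec x_a}+K$. In terms of spherical Bessel functions,
\begin{equation}
\langle\hat k\,e^{-i\vec k\cdot\vec x}\rangle=-ij_1(kx)\hat x,\qquad
\langle\hat k_i\hat k_je^{-i\vec k\cdot\vec x}\rangle=\frac{j_1(kx)}{kx}\delta_{ij}-j_2(kx)\hat x_i\hat x_j .
\end{equation}
The response function is therefore
\begin{equation}
\begin{split}
R={}&\sum_{a,b}\left[\frac{j_1(kL_{ab})}{kL_{ab}}\,\vec p_a^{\,\prime}\cdot\vec p_b^{\,\prime*}-j_2(kL_{ab})(\vec p_a^{\,\prime}\cdot\hat n_{ab})(\vec p_b^{\,\prime*}\cdot\hat n_{ab})\right]\\
&+\frac{|K|^2}{v^2}+\frac2v\,{\rm Im}\Big[K^*\sum_aj_1(k|\vec x_a|)\,\vec p_a^{\,\prime}\cdot\hat x_a\Big],
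\end{split}
\label{eq:R}
\end{equation}
where the terms with $a=b$ are $|\vec p_a^{\,\prime}|^2/3$. For $\lambda=0$, the first line is the static response computed in Ref.~\cite{Tang}. The second line is due to the motion.

\subsection{Equal-arm form}

We now put $L_{rs}=L$ and $D=e^{-iu}$, while keeping the rates $\dot L_{rs}$. Arm $i$ joins $(r,s)=(i+1,i+2)$, with indices modulo 3. Let $\hat n_i=\hat n_{rs}$, $\mu_i=\hat k\cdot\hat n_i$ and
\begin{equation}
y_i^{\pm}=y_{rs}\pm y_{sr}=(1\pm D)\,\hat n_i\cdot(\vec V_r\mp\vec V_s).
\end{equation}
Laser noise $y_{rs}=Dz_s-z_r$ gives $y_i^+=-(1-D)(z_r+z_s)$ and $y_i^-=(1+D)(z_s-z_r)$. It cancels in
\begin{equation}
Z=\sum_iy_i^-,\qquad W_i=(1+D)(y^+_{i+2}-y^+_{i+1})-(1-D)\big(y_i^--\tfrac13Z\big),\qquad\sum_iW_i=0 .
\end{equation}
For $D\ne1$ the laser noise spans three of the six data dimensions, so these variables span all laser-free combinations. They are equivalent to the $A$, $E$, $T$ basis of Ref.~\cite{Prince}. Every combination has the unique form
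\begin{equation}
\mathcal O=qZ+\sum_ic_iW_i,\qquad\sum_ic_i=0,\qquad q=\tfrac16\sum_i(P_{rs}-P_{sr}).
\label{eq:normal}
\end{equation}
In particular, Eq.~\eqref{eq:zeta} gives $\zeta_2=(1-D)Z$.

To evaluate $Z$, define the circulation of three vertex vectors,
\begin{equation}
\Gamma[\vec V]=\frac12\sum_i(\vec V_r+\vec V_s)\cdot(\vec x_s-\vec x_r)=\frac12\sum_a\vec V_a\cdot(\vec x_{a+1}-\vec x_{a-1}),
\label{eq:circ}
\end{equation}
so that $Z=2(1-D)\Gamma[\vec V]/L$. For the rigid rotation, $\Gamma[\vec w]$ is $2\Omega_\perp$ times the area, or $\sqrt3\,\Omega_\perp L^2/2$. Also $\Gamma[\dot{\vec w}]=d\Gamma[\vec w]/dt=0$. The $\lambda$ term of Eq.~\eqref{eq:V} is radial and has no circulation. In the gradient term, the zeroth and first orders in $\vec k\cdot\vec x_a$ telescope. The second order leaves
\begin{equation}
\sum_i\mu_i\big(e^{-i\vec k\cdot\vec x_r}+e^{-i\vec k\cdot\vec x_s}\big)\simeq-\tfrac16v^2u^2\sum_i\mu_i^3=-\tfrac12v^2u^2\mu_1\mu_2\mu_3 .
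\end{equation}
Hence
\begin{equation}
\boxed{\;Z=-(1-D)\,\psi\left[\sqrt3\,\Omega_\perp L+\tfrac12v^3u^2\mu_1\mu_2\mu_3\right].\;}
\label{eq:Z}
\end{equation}
The second term is the whole static signal, and we display it only for comparison. The first term is independent of $\vec v$ and $\chi$. For any superposition of halo modes it is proportional to the local value of the field.

For $W_i$ we use $\hat n_i\cdot(\dot{\vec w}_s-\dot{\vec w}_r)=\ddot L_i-L|\dot{\hat n}_i|^2$, where the $\ddot L_i$ term belongs to the remainder. We also use $\hat n_i\cdot\hat x_s=-\hat n_i\cdot\hat x_r=\sqrt3/2$ and $\hat x_r+\hat x_s=-\hat x_i$. These give
\begin{equation}
y_i^+\simeq(1+D)\psi\Big[iv^2u\mu_i^2+B_i-\tfrac{3\sqrt3}{2}\lambda\eta^2\,\hat x_i\cdot\vec v\Big],\qquad
B_i=\dot L_i+\frac{(2+\chi)L|\dot{\hat n}_i|^2}{i\omega}.
\label{eq:B}
\end{equation}
Rigid rotation contributes equally to the three $y_i^-$, so $y_i^--Z/3\simeq2(1-D)v\mu_i\psi$. Since $\hat x_{i+2}-\hat x_{i+1}=\sqrt3\,\hat n_i$,
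\begin{equation}
W_i\simeq4D\psi\left[v\,d\,\mu_i+iv^2u(\mu_{i+2}^2-\mu_{i+1}^2)+B_{i+2}-B_{i+1}\right],\qquad d=1-\cos u-\tfrac92\lambda\eta^2 .
\label{eq:W}
\end{equation}
Here we replaced $(1+D)^2$ by $4D$. The terms dropped are smaller than the dipole term $vu^2$ by $O(vu+v^2+\eta^2+(\delta_L+\eta)w/v)$.

For $i\ne j$, the angular averages are $\langle\mu_i^2\rangle=1/3$, $\langle\mu_i\mu_j\rangle=-1/6$, $\langle\mu_i^4\rangle=1/5$ and $\langle\mu_i^2\mu_j^2\rangle=1/10$. Also $\langle(\mu_1\mu_2\mu_3)^2\rangle=1/70$. The four angular patterns in Eqs.~\eqref{eq:Z} and~\eqref{eq:W} have azimuthal orders $0$, $1$, $2$ and $3$, so they do not interfere. With $|c|^2=\sum_i|c_i|^2$,
\begin{equation}
\begin{split}
R={}&|c|^2\Big(8d^2+\frac{24}{5}v^2u^2\Big)+|q(1-D)|^2\frac{v^4u^4}{280}\\
&+\frac1{v^2}\Big|\sqrt3\,q(1-D)\Omega_\perp L-4D\sum_ic_i(B_{i+2}-B_{i+1})\Big|^2 .
\end{split}
\label{eq:Req}
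\end{equation}

\subsection{Analytic verification}

We check the new terms by three calculations that avoid the expansion of Eq.~\eqref{eq:lin}.

\emph{Sagnac term.} Let $\Gamma$ be the circulation~\eqref{eq:circ} of the true velocities at the true positions. The terms quadratic in the velocities cancel in its derivative, which leaves
\begin{equation}
\dot\Gamma=\frac12\sum_a\ddot{\vec x}_a\cdot(\vec x_{a+1}-\vec x_{a-1}).
\end{equation}
A common acceleration contributes nothing to this sum. Neither does an acceleration $\mathsf S\vec x_a$ with a symmetric matrix $\mathsf S(t)$. This covers the quadrupole solar tide, its modulation, and the first two Taylor terms of $\vec\nabla\psi$.

For a geocentric orbit, take the Earth as the origin, so that the gravitational acceleration is $-\Omega_a^2\vec x_a$. It contributes $-\frac12\sum_a(\Omega_a^2-\Omega^2)\,\vec x_a\cdot(\vec x_{a+1}-\vec x_{a-1})$. Both factors vanish on the circular equilateral orbit, so this is of second order.

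In both cases Eq.~\eqref{eq:eom} reduces to $\dot\Gamma=-\dot\psi\,\Gamma$. We obtain a discrete form of Kelvin's circulation theorem, valid for any $\eta$:
\begin{equation}
e^{\psi}\,\Gamma=\text{constant}.
\label{eq:kelvin}
\end{equation}
By Eq.~\eqref{eq:T}, the loops~\eqref{eq:zeta} have $T_{\mathsf a}-T_{\mathsf b}=-2\Gamma$. For $u\ll1$, Eq.~\eqref{eq:comm} then gives $M\simeq2L^2\,d(\Gamma/L)/dt$. Inserting $\delta\Gamma=-\psi\Gamma$, and using $|\delta L/L|\ll|\psi|$, we find $\zeta_2=\sqrt3\,\Omega_\perp L\,u^2\psi$. This agrees with Eq.~\eqref{eq:Z} in magnitude and sign. It also shows why calibration cannot remove the signal: $\Gamma/L$ is a spacecraft speed in units of the speed of light and refers to no clock.

\emph{Flexing term.} For free masses in a homogeneous field, Eq.~\eqref{eq:eom} integrates to $\vec x_a=\vec x_a(0)+\vec w_a\int e^{-\psi}dt$. Thus $\delta L_i=-\dot L_i\int\psi\,dt$, and $-\delta\dot L_i\simeq\dot L_i\psi$. This is the first term of $B_i$.

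\emph{Centrifugal term.} On a circular orbit in a homogeneous field, $J=e^\psi r^2\dot\theta$ is conserved and $\ddot r=e^{-2\psi}J^2/r^3-e^{\chi\psi}GM_c/r^2$, where $M_c$ is the central mass. Linearization gives $\delta r/r=(2+\chi)\Omega^2\psi/(\omega^2-\Omega^2)$. For three masses on this orbit, $-\delta\dot L=(2+\chi)L\Omega^2\psi/[i\omega(1-\eta^2)]$. This is the second term of $B_i$.

\section{Discussion}
\label{sec:4}

We first classify the combinations at low frequency. By Eq.~\eqref{eq:P}, the quantities
\begin{equation}
Q=\frac{q}{1-D},\qquad\beta_i=\lim_{D\to1}\frac{P_{rs}+P_{sr}}{(1-D)^2},\qquad A=\frac38\sum_i\beta_i^2
\end{equation}
are finite as $u\to0$. The coefficient of $y_i^+$ in Eq.~\eqref{eq:normal} gives $4(c_{i+1}-c_{i+2})\simeq\beta_i(1-D)^2$, so $18|c|^2\simeq Au^4$. For $u\ll1$, Eq.~\eqref{eq:Req} becomes
\begin{equation}
R\simeq A\left[\frac4{15}v^2u^6+\frac19u^4(u^2-9\lambda\eta^2)^2\right]+\frac{|Q|^2}{280}v^4u^8+\frac{u^4}{v^2}\Big|\sqrt3\,Q\,\Omega_\perp L-\sum_i\beta_iB_i\Big|^2 .
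\label{eq:low}
\end{equation}
For a detector at rest this reproduces both expansions of Ref.~\cite{Tang}. The coefficients $A_n$ and $k$ of that paper are $A$ and $Q(1)^2$, and the values in table~\ref{tab:types} agree with it.

\begin{table}[h]
\begin{tabular}{lcccl}\hline
Combination & $Q(1)$ & $(\beta_1,\beta_2,\beta_3)$ & $A$ & Main effect of motion\\\hline
$\zeta_2=(1-D)Z$ & $1$ & $(0,0,0)$ & $0$ & rotation\\
$\alpha_2=(1-D^3)(y_{13}+Dy_{32}+D^2y_{21}-y_{12}-Dy_{23}-D^2y_{31})$ & $-3$ & $(0,6,-6)$ & $27$ & rotation\\
$X_2=(1-D^4)(1-D^2)(y_{13}+Dy_{31}-y_{12}-Dy_{21})$ & $0$ & $(0,16,-16)$ & $192$ & flexing and tides\\\hline
\end{tabular}
\caption{One representative of each low-frequency type, with its coefficients in Eq.~\eqref{eq:low}.}
\label{tab:types}
\end{table}

For TianQin, $|\Omega_\perp|=\Omega=2.0\times10^{-5}\,{\rm s}^{-1}$. For LISA and Taiji, $\Omega=2.0\times10^{-7}\,{\rm s}^{-1}$. Their triangles turn backward at the rate $\Omega$ in the corotating frame, about a normal tilted by $60^\circ$ from the orbital axis~\cite{Dhurandhar}. Hence $|\Omega_\perp|=\Omega/2$ and $|\dot{\hat n}_i|^2=\Omega^2(1-\frac34\cos^2\theta_i)$, where $\theta_i$ is the angle between arm $i$ and the in-plane part of the angular velocity.

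Motion turns the two static types into three.
\begin{enumerate}
\item If $A=0$ and $Q(1)\ne0$, the combination is of $\zeta$ type, and $R\simeq3Q(1)^2(\Omega_\perp L/v)^2u^4$. This exceeds the static value by $840(\Omega_\perp L)^2/(v^6u^4)$, which is $6\times10^8/u^4$ for LISA.
\item If $A\ne0$ and $Q(1)\ne0$, the same $f^4$ law takes over at low frequency. For $\alpha_2$ this happens at $u^2\simeq3|\Omega_\perp|L/v$, about $1\,$mHz for LISA.
\item If $A\ne0$ and $Q(1)=0$, the leading rotation term is absent. Put $\dot L_{\rm eff}=|\sum_i\beta_i\dot L_i|/(\sum_i\beta_i^2)^{1/2}$. For a heliocentric mission, the $f^4$ flexing term overtakes the $f^8$ term at
\begin{equation}
f_c\simeq\frac1{2\pi L}\left(\frac{\sqrt{24}\,\dot L_{\rm eff}}{v}\right)^{1/2}.
\end{equation}
This is $0.13\,$mHz for LISA with $\dot L_{\rm eff}=3\,{\rm m\,s^{-1}}$. The static $f^6$ regime is entirely hidden once $\dot L_{\rm eff}>\sqrt6\,v^3/5\simeq0.15\,{\rm m\,s^{-1}}$. The centrifugal term adds a contribution proportional to $f^2$.
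\end{enumerate}

We next compare signal with noise. We adopt the optical metrology and acceleration noises of Refs.~\cite{Yu,Tang}, which are independent between links and between test masses:
\begin{equation}
S_{\rm oms}=(\omega s_{\rm oms})^2\Big[1+\Big(\frac{2\,{\rm mHz}}f\Big)^4\Big],\qquad
S_{\rm acc}=\Big(\frac{s_{\rm acc}}{\omega}\Big)^2\Big[1+\Big(\frac{0.4\,{\rm mHz}}f\Big)^2\Big]\Big[1+\Big(\frac f{8\,{\rm mHz}}\Big)^4\Big].
\end{equation}
The six $y_i^\pm$ then have uncorrelated noises with spectra $2S_{\rm oms}+4(1\pm\cos u)S_{\rm acc}$. The combination~\eqref{eq:normal} has the noise spectrum $N=|q|^2N_Z+|c|^2N_W$, where
\begin{equation}
N_Z=6\big[S_{\rm oms}+2(1-\cos u)S_{\rm acc}\big],\qquad
N_W=8\big[(2+\cos u)S_{\rm oms}+4(1+\cos u+\cos^2u)S_{\rm acc}\big].
\end{equation}
By the Cauchy--Schwarz inequality, $|\mathcal O|^2/N\le|Z|^2/N_Z+\sum_i|W_i|^2/N_W$. Equality holds for matched weights $q$ and $c_i$. Averaging this maximum over directions gives the optimal value of the sensitivity $S=N/R$,
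\begin{equation}
\boxed{\;\frac{v^2}{S_{\rm opt}}=\frac{(1-\cos u)(\Omega_\perp L)^2}{S_{\rm oms}+2(1-\cos u)S_{\rm acc}}
+\frac{2v^2d^2+\frac65v^4u^2+6\mathcal B^2}{(2+\cos u)S_{\rm oms}+4(1+\cos u+\cos^2u)S_{\rm acc}}.\;}
\label{eq:Sopt}
\end{equation}
Here $\mathcal B^2=\sum_i|B_i-\bar B|^2$, a bar denotes the mean over arms, and the negligible static part of $Z$ is omitted. For the heliocentric missions,
\begin{equation}
\mathcal B^2=\sum_i\big(\dot L_i-\bar{\dot L}\big)^2+\frac{27}{128}(2+\chi)^2\frac{\Omega^4L^2}{\omega^2}.
\end{equation}

Setting $\Omega_\perp=\mathcal B=\lambda=0$ gives the optimal $A$, $E$, $T$ sensitivity $S_0$ of Ref.~\cite{Yu}, which no static combination can beat. Write $S_0/S_{\rm opt}=G_Z^2+G_W^2$, with one amplitude gain for each term of Eq.~\eqref{eq:Sopt}. For $u\ll1$,
\begin{equation}
G_Z^2=\frac{(\Omega_\perp L)^2}{v^2(\frac13u^2+\frac45v^2)}\,\frac{S_{\rm oms}+4S_{\rm acc}}{S_{\rm oms}+u^2S_{\rm acc}},\qquad
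G_W^2\big|_{\lambda=0}=1+\frac{4\mathcal B^2}{v^2u^2(\frac13u^2+\frac45v^2)}.
\label{eq:gain}
\end{equation}
The first factor of $G_Z^2$ reflects the absence of gradient suppression. The second reflects the rejection of acceleration noise by $Z$.

\begin{table}[h]
\begin{tabular}{lccc|cccccc}\hline
 & $L$ & $s_{\rm oms}$ & $s_{\rm acc}$ & \multicolumn{6}{c}{$f$ (mHz)}\\
 & ($10^9$\,m) & (pm\,Hz$^{-1/2}$) & (fm\,s$^{-2}$\,Hz$^{-1/2}$) & 0.01 & 0.03 & 0.1 & 0.3 & 1 & 3\\\hline
TianQin, $G_Z$ & 0.173 & 1 & 1 & -- & -- & 656 & 223 & 67 & 9.7\\
Taiji, $G_Z$ & 3 & 8 & 3 & 196 & 45 & 5.2 & 0.72 & 0.14 & 0.02\\
LISA, $G_Z$ & 2.5 & 15 & 3 & 89 & 22 & 2.8 & 0.39 & 0.08 & 0.01\\
LISA, $G_W$ & 2.5 & 15 & 3 & 74 & 17 & 2.3 & 1.0 & 1.0 & 1.0\\\hline
\end{tabular}
\caption{Amplitude gains over the static optimum, from Eq.~\eqref{eq:gain} with $v=10^{-3}$ and the noise amplitudes of Ref.~\cite{Yu}. The last row takes $\chi=1$ and the illustrative value $\sum_i(\dot L_i-\bar{\dot L})^2=(5\,{\rm m\,s^{-1}})^2$. All entries have $\eta\le0.032$.}
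\label{tab:gain}
\end{table}

Table~\ref{tab:gain} lists the gains. The single channel $\zeta_2$ beats the static optimum below about $8\,$mHz for TianQin, $0.25\,$mHz for Taiji and $0.17\,$mHz for LISA. The ranking of the missions also changes. Below about $0.8\,$mHz, the $\zeta_2$ channel of TianQin is more sensitive than the static optimum of any of the three. At $0.1\,$mHz it beats the best of them, that of Taiji, by a factor of 28. We quote no $G_W$ for TianQin. Its centrifugal term cancels between arms, so the remainder in Eq.~\eqref{eq:main} need not be small compared with what is left in $W_i$.

The gain $G_Z$ survives unequal arms. By Eq.~\eqref{eq:P}, acceleration noise enters $\zeta_2$ through $P_{ab}+D_{ab}P_{ba}=O(u^2)$ for any arm lengths, whereas metrology noise enters at $O(u)$. The even coefficients of $\zeta_2$ vanish for equal arms and are therefore $O(\delta_Lu^2)$. Unequal arms thus change the signal by a fraction $O(\delta_L+\delta_L\Lambda/w)$. This is $O(\delta_L)$ for every entry of the table with $G_Z>1$.

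To convert to a coupling, take the field amplitude $\sqrt{2\rho_{\rm DM}}/m_\phi$ and an observation time $T_{\rm obs}$ shorter than the coherence time. The threshold $v|\psi|\sqrt{T_{\rm obs}}=\sqrt S$ used in Ref.~\cite{Tang} gives, for $\zeta_2$ and $u\ll1$,
\begin{equation}
\alpha_{\min}=\frac1{\kappa|\Omega_\perp|L^2}\sqrt{\frac{S_{\rm oms}+u^2S_{\rm acc}}{\rho_{\rm DM}T_{\rm obs}}}.
\end{equation}
For TianQin at $1\,$mHz ($m_\phi\simeq4\times10^{-18}\,$eV), with $\rho_{\rm DM}=0.4\,{\rm GeV\,cm^{-3}}$ and $T_{\rm obs}=1\,$yr, this is $3\times10^{-6}$. The static optimum gives $2\times10^{-4}$.

These figures are evaluations of closed formulas, and we have run no simulations. They rely on the stated noise model, which is an extrapolation below $0.1\,$mHz and omits environmental disturbances and residuals of clock calibration. The laser and clock remainder in Eq.~\eqref{eq:main} grows in proportion if those devices couple more strongly than the test masses. We derive no exclusion limit and do not claim to surpass equivalence-principle tests. Our comparison concerns inter-spacecraft observables. The local readout of Ref.~\cite{Jiang} is complementary, since it needs a composition contrast between test mass and optical bench. It is reported to be comparable to the Michelson channel for $d_g$ and three orders of magnitude better for $d_e$. The signal~\eqref{eq:Z} needs no such contrast.

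\section{Conclusions}
\label{sec:5}

We have extended the analytic response to scalar DM from a static detector to an orbiting, rotating and flexing one, for every second-generation TDI combination. The velocity-dependent force changes the leading low-frequency behavior of both the ordinary and the $\zeta$ combinations. Its main effect follows from a conservation law: the product of the test-mass rest mass and the circulation of the constellation is constant. The Sagnac delay therefore oscillates with the field, and $\zeta$ reads this oscillation while rejecting acceleration noise. Under the noise model of earlier forecasts, the amplitude sensitivity of TianQin improves by one to nearly three orders of magnitude between 3 and $0.1\,$mHz. LISA and Taiji gain below about $0.2\,$mHz. Searches for scalar DM should therefore include $\zeta$ as a signal channel.

\section*{Data availability}

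This work is analytic and uses no data sets.

\end{document}
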